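\documentclass[10pt,a4paper,oneside,reqno]{amsart}

\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QF}{\mathcal{QF}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[CMC foliations near the Fuchsian locus]{A short proof that small
deformations of Fuchsian manifolds are foliated by constant mean curvature
graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


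\begin{abstract}
A conjecture of Thurston predicts that almost-Fuchsian manifolds carry a
foliation by closed surfaces of constant mean curvature (CMC). Choudhury,
Mazzoli and Seppi established this near the Fuchsian locus, by patching
foliations of the two ends with local families of surfaces in between. We give
a short proof of their theorem. All the leaves are obtained at once, as normal
graphs over one surface, from a single equation that is regular on the closed
interval $[-1,1]$ of mean curvatures.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper, $\Sigma$ is a closed oriented surface of genus at least
two. Each hyperbolic metric $h_0$ on $\Sigma$ determines a \emph{Fuchsian
manifold}, namely $\Sigma\times\R$ with the hyperbolic metric
$dr^2+\cosh^2(r)\,h_0$. Its quasiconformal deformations are the
\emph{quasi-Fuchsian manifolds}. They form a space $\QF(\Sigma)$, which Bers
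\cite{Bers} parameterized by pairs of points in Teichm\"uller space, and the
Fuchsian ones make up the \emph{Fuchsian locus}.

In a Fuchsian manifold, the slice $\{r=\artanh H\}$ has \emph{constant mean
curvature} (CMC) equal to $H$, for each $H\in(-1,1)$. We are concerned with
the persistence of this picture under deformation, in the following sense.

\begin{defi}\label{defi:foliation}
A \emph{smooth monotone CMC foliation with range $(a,b)$} of a Riemannian
three-manifold $M$ is a diffeomorphism $\Sigma\times(a,b)\to M$ that sends each
slice $\Sigma\times\{H\}$ to a surface of constant mean curvature $H$.
\end{defi}

\subsection*{Historical perspective}
Some quasi-Fuchsian manifolds have no such foliation \cite{HW}. According to a
conjecture attributed to Thurston, one should exist whenever the manifold is
\emph{almost-Fuchsian}, that is, contains a closed minimal surface whose
principal curvatures lie in $(-1,1)$. This class goes back to Uhlenbeck
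\cite{Uhl}. A proof of the conjecture was proposed in \cite{Wang}, but the
later papers \cite{CMS,HLZ} treat it as open.

Near infinity there is no obstruction. Mazzeo and Pacard \cite{MP} constructed
CMC foliations of the ends of all quasi-Fuchsian manifolds, and Quinn
\cite{Quinn} recovered them from Epstein's envelopes of horospheres \cite{Eps}.
Choudhury, Mazzoli and Seppi \cite{CMS} then obtained global foliations near
the Fuchsian locus. They make Quinn's construction locally uniform on
$\QF(\Sigma)$, deform the Fuchsian leaves near each value $H_0\in(-1,1)$, and
use the geometric maximum principle to assemble finitely many of these families
into a foliation. Later, Huang, Lin and Zhang \cite{HLZ} treated
almost-Fuchsian manifolds whose minimal surface has $C^1$-small second
fundamental form. They produce the leaves of the compact part by a modified
mean curvature flow, and rely on \cite{MP,CMS} for the ends.

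\subsection*{Main result and outline of the strategy}
We give a new proof of the main theorem of \cite{CMS}.

\begin{thmx}[Choudhury--Mazzoli--Seppi]\label{thm:main}
The Fuchsian locus has an open neighbourhood in $\QF(\Sigma)$ all of whose
elements admit a smooth monotone CMC foliation with range $(-1,1)$.
\end{thmx}

A manifold close to a Fuchsian one has global normal coordinates
$(x,r)\in\Sigma\times\R$ around an almost totally geodesic surface. We look for
the leaf of mean curvature $H$ as a graph
\[
r=\artanh H+u(x)~.
\]
The mean curvature of this graph has the form $H+\frac12(1-H^2)F$, and the key
point is that the operator $F$ extends smoothly across both $H=-1$ and $H=1$.
In the Fuchsian manifold, $u=0$ solves $F=0$ for all $H$, and the linearization
is always $2-\Delta_{h_0}$. Since $[-1,1]$ is compact, one contraction argument
solves $F=0$ in all nearby manifolds and for all $H$, with $u$ bounded and
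$|\partial_Hu|<1$. The height $\artanh H+u$ then increases from $-\infty$ to
$+\infty$ along each normal geodesic, so the graphs form a foliation.

In particular the ends need no separate treatment, the leaves are embedded by
construction, and nothing has to be glued. The proof uses neither Epstein maps
and Schwarzian derivatives, nor the geometric maximum principle, nor any
previous existence result for minimal or CMC surfaces.

Several ingredients are borrowed. The normal coordinates are those of Uhlenbeck
\cite{Uhl} and Epstein \cite{Eps}, and the flow in \cite{HLZ} also evolves
graphs in such coordinates. The idea of rescaling the CMC equation, so that the
implicit function theorem applies at infinity, comes from \cite{MP,Quinn}. In
\cite{CMS} a rescaled equation is used for interior values of $H$ too, with the
manifold as a parameter, and its linearization is a multiple of
$2-\Delta_{h_0}$. What we add is the identity \eqref{eq:key}, which performs
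the rescaling at both ends in one global coordinate system, and the resulting
reduction of the foliation property to a bound on $\partial_Hu$.

\section{Preliminaries}

\subsection{Quasi-Fuchsian manifolds}
A representation $\rho:\pi_1(\Sigma)\to\mathrm{Isom}^+(\Hyp^3)$ is
\emph{quasi-Fuchsian} if it is discrete and faithful and its limit set is a
quasicircle, and \emph{Fuchsian} if this limit set is a round circle. We write
$M_\rho=\Hyp^3/\rho(\pi_1(\Sigma))$. As usual, holonomy identifies
$\QF(\Sigma)$ with the quotient by conjugation of the space of quasi-Fuchsian
representations, endowed with the topology of pointwise convergence.

The shape operator of a surface with unit normal $\nu$ is
$v\mapsto\nabla_v\nu$, and the mean curvature is half its trace. The opposite
sign convention, or the opposite normal, replaces $H$ by $-H$, which does not
affect Theorem \ref{thm:main}.

\subsection{Normal coordinates}
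Call a pair $p=(h,B)$ \emph{admissible} if $h$ is a smooth Riemannian metric on
$\Sigma$ and $B$ is a smooth $h$-self-adjoint endomorphism of $T\Sigma$ with
eigenvalues in $[-\frac12,\frac12]$. Such a pair defines a metric on
$\Sigma\times\R$ by
\begin{equation}\label{eq:metric}
g_p=dr^2+h\big(C(r)\,\cdot\,,C(r)\,\cdot\,\big)~,\qquad
C(r)=\cosh(r)\,\Id+\sinh(r)\,B~.
\end{equation}
This metric is complete, because $g_p\geq dr^2+h/4$. The next lemma is
standard: it combines the argument behind the Ehresmann--Thurston principle
with the normal coordinates of \cite{Uhl,Eps}.

\begin{lemma}\label{lem:coordinates}
Let $\rho_0$ be Fuchsian. There are a hyperbolic metric $h_0$ on $\Sigma$ and,
for every quasi-Fuchsian $\rho$ near $\rho_0$, an admissible pair $p_\rho$ such
that $M_\rho$ is isometric to $(\Sigma\times\R,g_{p_\rho})$, and
$p_\rho\to(h_0,0)$ in $C^\infty$ as $\rho\to\rho_0$.
\end{lemma}

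\begin{proof}
We use the hyperboloid model $\Hyp^3\subset\R^{3,1}$. Let $f_0$ be a
$\rho_0$-equivariant diffeomorphism from the universal cover $\widetilde\Sigma$
onto the totally geodesic plane preserved by $\rho_0$, and let $h_0$ be the
induced metric on $\Sigma$. Choose a nonnegative
$\chi\in C_c^\infty(\widetilde\Sigma)$ whose translates under $\pi_1(\Sigma)$
sum to $1$. The locally finite sum
\[
\sum_{\gamma\in\pi_1(\Sigma)}\chi(\gamma^{-1}x)\,\rho(\gamma)f_0(\gamma^{-1}x)
\]
is a convex combination of future timelike vectors. Normalizing it therefore
gives a smooth $\rho$-equivariant map $f_\rho:\widetilde\Sigma\to\Hyp^3$, and
$f_\rho\to f_0$ smoothly on compact sets as $\rho\to\rho_0$.

Since $\Sigma$ is compact, $f_\rho$ is an immersion for $\rho$ near $\rho_0$.
Let $N$ be its oriented unit normal, $h$ its induced metric and $B$ its shape
operator, so that $dN=df_\rho\circ B$. The pair $p_\rho=(h,B)$ descends to
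$\Sigma$ and tends smoothly to $(h_0,0)$, so it is admissible for $\rho$ near
$\rho_0$. Now consider
\[
E:\widetilde\Sigma\times\R\to\Hyp^3~,\qquad
E(x,r)=\cosh(r)f_\rho(x)+\sinh(r)N(x)~.
\]
We have $dE=df_\rho\circ C(r)+(\sinh(r)f_\rho+\cosh(r)N)\,dr$, so $E$ is a
local isometry for the lift of $g_{p_\rho}$. By completeness $E$ is a covering
map, hence an isometry. Being $\rho$-equivariant, it descends to an isometry
from $(\Sigma\times\R,g_{p_\rho})$ to $M_\rho$.
\end{proof}

\subsection{Elliptic equations}
Fix $\alpha\in(0,1)$, and write $C^{k,\alpha}$ for the H\"older spaces on
$\Sigma$. We need two textbook facts, for which see \cite[Appendix]{Besse} and
\cite[Theorem 6.17]{GT} respectively.
\begin{itemize}
\item[(E1)] The operator $L=2-\Delta_{h_0}:C^{2,\alpha}\to C^{0,\alpha}$ is an
isomorphism. (It is Fredholm of index zero, and injective because
$\int vLv=\int(2v^2+|dv|^2)$.)
\item[(E2)] If a $C^{2,\alpha}$ function solves a linear elliptic equation of
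second order with coefficients and right-hand side in $C^{k,\alpha}$, then it
belongs to $C^{k+2,\alpha}$. By induction, $C^{2,\alpha}$ solutions of
quasilinear elliptic equations with smooth coefficients are smooth.
\end{itemize}

\section{Existence of CMC surfaces}

In this section we write down the CMC equation for graphs, extend it beyond
$H=\pm1$, and solve it for all pairs close to $p_0=(h_0,0)$, where $h_0$ is a
fixed hyperbolic metric.

\subsection{Mean curvature of graphs}
Let $p=(h,B)$ be admissible and let $H\in(-1,1)$. Put $\varepsilon=1-H^2$, and
replace the coordinate $r$ by $s=r-\artanh H$. The addition formulas give
$C(r)=\varepsilon^{-1/2}A$, where
\begin{equation}\label{eq:A}
A=C(s)+HC'(s)~.
\end{equation}
Hence $g_p=ds^2+\varepsilon^{-1}h(A\,\cdot\,,A\,\cdot\,)$. The constant factor
$\varepsilon^{-1}$ in the volume form has no effect on divergences: in local
coordinates $(x^1,x^2,x^3=s)$,
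\begin{equation}\label{eq:div}
\dive Y=\frac1\mu\sum_{i=1}^3\partial_i(\mu Y^i)~,\qquad
\mu=\det A\,\sqrt{\det h}~.
\end{equation}
Regard $u\in C^{2,\alpha}$ as a function on $\Sigma\times\R$ that does not
depend on $s$, and define on $\Sigma\times\R$
\begin{equation}\label{eq:X}
V=A^{-2}\,\nabla^hu~,\qquad W=\sqrt{1+\varepsilon\,du(V)}~,\qquad
X=\frac{V}{W}+\frac{du(V)}{W(1+W)}\,\partial_s~.
\end{equation}
Finally, define a function on $\Sigma$ by
\begin{equation}\label{eq:F}
F(H,p,u)=\Big[\tr\big(A^{-1}C'(s)\big)-\dive X\Big]_{s=u}~.
\end{equation}

\begin{lemma}\label{lem:graph}
In $(\Sigma\times\R,g_p)$, the graph $\{r=\artanh H+u(x)\}$, co-oriented by
increasing $r$, has mean curvature
\begin{equation}\label{eq:key}
H+\frac{1-H^2}{2}\,F(H,p,u)~.
\end{equation}
\end{lemma}

\begin{proof}
The graph is the zero set of $s-u$. The gradient of this function is
$\partial_s-\varepsilon V$, which has length $W$. Since
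$1-W^{-1}=\varepsilon\,du(V)/(W(1+W))$, the unit normal to its level sets is
\[
\nu=\frac{\partial_s-\varepsilon V}{W}=\partial_s-\varepsilon X~.
\]
From $C''=C$ we get $\partial_sA=C'(s)+HC(s)=HA+\varepsilon C'(s)$. Therefore
\[
\dive\nu=\tr(A^{-1}\partial_sA)-\varepsilon\dive X
=2H+\varepsilon\Big(\tr\big(A^{-1}C'(s)\big)-\dive X\Big)~.
\]
The mean curvature of the graph is the restriction of $\frac12\dive\nu$ to
$\{s=u\}$.
\end{proof}

Thus the graph has constant mean curvature $H$ exactly when $F(H,p,u)=0$. This
equation is quasilinear and elliptic. Indeed, setting
$\sigma=h(A\,\cdot\,,A\,\cdot\,)$, its second order part is
$-W^{-1}(\sigma^{ij}-\varepsilon W^{-2}V^iV^j)\,\partial_i\partial_ju$, and
$\varepsilon\,\sigma(V,V)=W^2-1<W^2$.

\subsection{Extension of the equation}
Formulas \eqref{eq:A}--\eqref{eq:F} contain neither $\artanh H$ nor a division
by $\varepsilon$. We now use them as the definition of $F$ for \emph{all} real
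$H$, still with $\varepsilon=1-H^2$.

Let $\mathcal P$ be the Banach space of pairs $(h,B)$, where $h$ is a symmetric
$2$-tensor and $B$ is any endomorphism of $T\Sigma$, both of class
$C^{1,\alpha}$. Then $F$ is defined on the open set
$\mathcal O\subset\R\times\mathcal P\times C^{2,\alpha}$ where $h$ is positive
definite and where, along $\{s=u\}$, both $\det A$ and $1+\varepsilon\,du(V)$
are positive.

\begin{lemma}\label{lem:F}
The map $F:\mathcal O\to C^{0,\alpha}$ is smooth. For every $H\in\R$, the point
$(H,p_0,0)$ lies in $\mathcal O$, and
\[
F(H,p_0,0)=0~,\qquad d_uF_{(H,p_0,0)}=2-\Delta_{h_0}=L~.
\]
\end{lemma}

\begin{proof}
In local coordinates, $F$ is obtained from $H$, the $1$-jets of $h$ and $B$,
and the $2$-jet of $u$ by taking sums, products, exponentials, and reciprocals
and square roots of positive functions. These operations are smooth in the
Banach algebra $C^{0,\alpha}$, so $F$ is smooth.

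For $p=p_0$ we have $A=a(s)\,\Id$, with $a(s)=\cosh s+H\sinh s$. Since
$a(0)=1$, the point $(H,p_0,0)$ lies in $\mathcal O$. Moreover
$V=a(s)^{-2}\nabla^{h_0}u$, and $X-V$ vanishes to second order in $du$. Hence
\[
F(H,p_0,u)=\frac{2\sinh u}{a(u)}-\frac{\Delta_{h_0}u}{a(u)^2}
+O\big(\|u\|_{C^{2,\alpha}}^2\big)
=2u-\Delta_{h_0}u+O\big(\|u\|_{C^{2,\alpha}}^2\big)
\]
in $C^{0,\alpha}$, as $u\to0$.
\end{proof}

\subsection{Existence for all values of the mean curvature}
We can now produce all the leaves simultaneously.

\begin{theorem}\label{thm:existence}
There is a neighbourhood $\mathcal V$ of $p_0$ in $\mathcal P$ with the
following property. For every admissible $p\in\mathcal V$ there is a bounded
smooth function $w:\Sigma\times(-1,1)\to\R$, with $|\partial_Hw|<1$, such that
each graph $\{r=\artanh H+w(x,H)\}$ has constant mean curvature $H$ for the
metric $g_p$.
\end{theorem}

\begin{proof}
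By (E1), the zeros of $F(H,p,\cdot)$ are the fixed points of
\[
T(H,p,u)=u-L^{-1}F(H,p,u)~.
\]
By Lemma \ref{lem:F}, both $T$ and $d_uT$ vanish on the compact set
$[-2,2]\times\{p_0\}\times\{0\}$. So there are an open neighbourhood
$\mathcal V$ of $p_0$ and a closed ball $D\subset C^{2,\alpha}$, of centre $0$
and radius $\delta>0$, such that $T$ is defined and $\|d_uT\|\leq1/2$ on
$[-2,2]\times\mathcal V\times D$. After shrinking $\mathcal V$, we also have
$\|T(H,p,0)\|<\delta/2$ on $[-2,2]\times\mathcal V$. Then $T(H,p,\cdot)$ is a
contraction of $D$ into its interior, and has a unique fixed point
$\mathsf u(H,p)\in D$. The operator $d_uF=L(\Id-d_uT)$ is invertible there, so
the implicit function theorem shows that
\[
\mathsf u:(-2,2)\times\mathcal V\to C^{2,\alpha}
\]
is smooth. Uniqueness gives $\mathsf u(H,p_0)=0$, hence
$\partial_H\mathsf u(H,p_0)=0$, for all $H$. By compactness of $[-1,1]$ we may
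shrink $\mathcal V$ once more, so that $\|\partial_H\mathsf u\|_{C^0}<1$ on
$[-1,1]\times\mathcal V$.

Given an admissible $p\in\mathcal V$, set $w(x,H)=\mathsf u(H,p)(x)$. Then
$|w|\leq\delta$ and $|\partial_Hw|<1$, and Lemma \ref{lem:graph} gives the
assertion on the mean curvature.

It remains to check that $w$ is smooth. Fix $H_1\in(-1,1)$ and $k\geq0$. By
(E2), the function $u_1=\mathsf u(H_1,p)$ is smooth. Thus $d_uF_{(H_1,p,u_1)}$
is an elliptic operator with smooth coefficients. It is bijective from
$C^{2,\alpha}$ to $C^{0,\alpha}$, hence also from $C^{k+2,\alpha}$ to
$C^{k,\alpha}$, again by (E2). Since $p$ is smooth, the implicit function
theorem applies to $F(\cdot,p,\cdot)$ in these spaces, and gives a smooth curve
of solutions in $C^{k+2,\alpha}$ through $u_1$. For $H$ near $H_1$ this curve
stays in $D$, so it coincides with $\mathsf u(\cdot,p)$. As $H_1$ and $k$ are
arbitrary, $w$ is smooth.
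\end{proof}

\section{Foliations of quasi-Fuchsian manifolds}

The bounds on $w$ are all that is needed to see that the graphs form a
foliation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_0$ be Fuchsian. By Lemma \ref{lem:coordinates}, for every
quasi-Fuchsian $\rho$ in some open neighbourhood of $\rho_0$, the manifold
$M_\rho$ is isometric to $(\Sigma\times\R,g_p)$ for an admissible pair $p$ in
the set $\mathcal V$ of Theorem \ref{thm:existence}. With $w$ as in that
theorem, consider the smooth map
\[
\Phi:\Sigma\times(-1,1)\to\Sigma\times\R~,\qquad
\Phi(x,H)=\big(x,\ \artanh H+w(x,H)\big)~.
\]
For fixed $x$, its second component has derivative
\[
\frac{1}{1-H^2}+\partial_Hw(x,H)>0~,
\]
and tends to $\pm\infty$ as $H\to\pm1$, because $w$ is bounded. So $\Phi$ is
bijective with invertible differential, hence a diffeomorphism. It sends
$\Sigma\times\{H\}$ to a surface of constant mean curvature $H$, as Definition
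\ref{defi:foliation} requires.

The projection from representations to $\QF(\Sigma)$ is open, being the
quotient map of a group action. The images of the above neighbourhoods, for all
Fuchsian $\rho_0$, therefore form an open set containing the Fuchsian locus.
\end{proof}

\begin{remark}
The foliation is unique, as noted in \cite{CMS}. We recall the standard
argument (compare \cite[Section 3]{MP}). Let $S$ be a closed embedded surface
homotopic to the leaves, co-oriented towards the end $r=+\infty$, and with
constant mean curvature $c$. Let $H_-$ and $H_+$ be the minimum and the maximum
on $S$ of the second component of $\Phi^{-1}$. Then $S$ touches the leaf of
parameter $H_+$ from below, and the leaf of parameter $H_-$ from above. At the
contact points the normals agree, since $S$ separates the two ends. Comparing
mean curvatures there gives $H_+\leq c\leq H_-$, so $S$ is the leaf
$\Phi(\Sigma\times\{c\})$.
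\end{remark}

\end{document}
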